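\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\bL}{\overline{\mathcal L}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\bh}{\mathbf h}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title[Weak geodesics of positive Lagrangians]{Existence of weak geodesics of positive Lagrangians in two-dimensional Milnor fibers}
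\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, in a weak sense, the geodesic boundary value problem for positive Lagrangians in Ricci-flat $A_m$ Milnor fibers of complex dimension two. The endpoints need not be symmetric, graphical, transverse or close to each other. The weak geodesic has a cylindrical transform, consisting of imaginary special Lagrangian surfaces whose boundaries sweep out the endpoints. No path of positive Lagrangians is shorter than it, and the distance between two weak geodesics is convex. In particular, a smooth geodesic is determined by its endpoints and minimizes length. The surfaces are obtained from an obstacle problem for sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}
Fix a Calabi--Yau manifold $(X,\omega,J,\Omega)$ and abbreviate $\beta=\real\Omega$. We call an oriented Lagrangian \emph{positive} when $\beta$ restricts to a positive volume form on it. We call it \emph{imaginary special} when $\beta$ restricts to zero and $\imag\Omega$ to a positive volume form. A tangent vector at $\Lambda$ to an exact isotopy class $\OO$ of positive Lagrangians is a function $h$ with $\int_\Lambda h\beta=0$. Solomon \cite{So1,So2} showed that the metric $\int_\Lambda h^2\beta$ has non-positive curvature, and that special Lagrangians are the critical points of a geodesically convex functional. The basic question of the theory is therefore whether two given points of $\OO$ are joined by a geodesic. In K\"ahler geometry, Chen \cite{Ch} answered the parallel question by constructing weak geodesics.

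For Lagrangians, three kinds of existence results are known. Spheres in Milnor fibers that are invariant under $O(n)$ are joined by smooth geodesics \cite{SY1}. For gradient graphs, the geodesic equation has viscosity solutions \cite{RS,De}. Finally, Solomon and Yuval \cite{SY2,SY3} perturb a given geodesic between spheres that meet at two points. Their tool is the \emph{cylindrical transform}: each level set of the Hamiltonian of a geodesic sweeps out an imaginary special Lagrangian with boundary in the endpoints. They propose constructing such families a priori, and single out hyperk\"ahler surfaces as the first case to consider. The difficulty is to continue a family through its singularities. Kapota and Solomon \cite{KaS} formulate continuation as a conjecture and establish it in complex dimension one.

We construct the whole family, for arbitrary endpoints, in two-dimensional $A_m$ Milnor fibers. Each member is obtained directly, so singularities never have to be followed.

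\subsection{Statement of results}
From now on, $X$ is a Gibbons--Hawking space, ALE or ALF, and $\omega$ is exact. Thus $(X,J)$ is an $A_m$ Milnor fiber with a complete Ricci-flat metric. We assume that $X$ contains no closed imaginary special Lagrangian, which excludes finitely many phases of $\Omega$. Let $\OO$ be any path component of the space of closed connected embedded positive Lagrangians. The intersection form of $X$ is negative definite, so these are spheres and all paths are exact.

Let $Y=X\times\R$ be the contactization, with contact form $\alpha$ satisfying $d\alpha=-\omega$, and let $T_a$ be translation by $a$. We identify a measurable subset of an oriented surface with its current of integration.

\begin{thm}\label{thm:cyl}
To any $\Lambda_0,\Lambda_1\in\OO$ one can associate functions $h_i\in L^\infty(\Lambda_i)$ with $\int h_i\beta=0$, Legendrian lifts $\Gamma_i\subset Y$, and, for almost every $c\in\R$, a compactly supported integer rectifiable current $Z_c$ in $X$, with the following properties.
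\begin{enumerate}[(a)]
\item The current $Z_c$ is imaginary special Lagrangian. Away from $\Lambda_0\cup\Lambda_1$ it is a surface with isolated singularities. Its boundary is
\[
\partial Z_c=\partial\{h_0<c\}-\partial\{h_1<c\}.
\]
\item There is a Legendrian lift of $Z_c$ that satisfies the same identity when $\Lambda_0,\Lambda_1$ are lifted to $\Gamma_0,T_{-c}\Gamma_1$.
\item The functions $h_0,h_1$ have the same distribution with respect to $\beta$, and
\[
\operatorname{Area}(Z_c)=\int_{\{h_0<c\}}\imag\Omega-\int_{\{h_1<c\}}\imag\Omega .
\]
\end{enumerate}
\end{thm}

Part (b) says that $c$ is the relative flux, as it is for the cylinders of \cite{SY2}. The next theorem shows that $h_0,h_1$ are the end velocities of a minimizing geodesic. For $1\le q<\infty$ put
\[
d_q(\Lambda_0,\Lambda_1)=\|h_0\|_{L^q(\beta)} .
\]
In Section~\ref{sec:lattice} we enlarge $\OO$ to a space $\bO$. Its points are limits, in the interleaving distance, of sheaves whose microsupports are made of positive and imaginary special pieces.

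\begin{thm}\label{thm:geo}
The function $d_q$ is a metric on $\OO$, and it extends to a metric on $\bO$ with the following properties.
\begin{enumerate}[(a)]
\item The $d_q$-length of a smooth path in $\OO$ with Hamiltonian $k_s$ is $\int\|k_s\|_{L^q(\beta)}\,ds$. In particular, every path from $\Lambda_0$ to $\Lambda_1$ has Riemannian length at least $\|h_0\|_{L^2(\beta)}$.
\item Any $S_0,S_1\in\bO$ are joined by a distinguished path $(S_s)_{s\in[0,1]}$, independent of $q$, such that $d_q(S_s,S_{s'})=|s-s'|\,d_q(S_0,S_1)$. We call it the \emph{weak geodesic}.
\item For any two weak geodesics, $s\mapsto d_q(S_s,S'_s)$ is convex.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:smooth}
A smooth geodesic in $\OO$ coincides with the weak geodesic between its endpoints. Its Hamiltonian at the endpoints is $h_0,h_1$, and its cylindrical transform is $(Z_c)_c$. Consequently, two points of $\OO$ are joined by at most one smooth geodesic, and every smooth geodesic minimizes length.
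\end{thm}

For comparison, the uniqueness in the perturbation theorem of \cite{SY2} is local. Solomon and Yavetz \cite{SYa} bound lengths from below in compact manifolds, for paths whose phase stays away from $\pm\pi/2$ and under a rationality assumption.

We do not claim that the surfaces $Z_c$ are cylinders. Nor do we prove that interior points of a weak geodesic are smooth, or are limits of points of $\OO$. Thus $d_2$ is shown to equal the Riemannian distance only when a smooth geodesic exists. Compact Calabi--Yau surfaces and higher dimensions are not treated.

\subsection{Outline}
Weak geodesics of functions are Legendre transforms of solutions of obstacle problems \cite{Do,RWN,DR}, and their lengths can be read off from the energy of those solutions \cite{Da}. We follow this plan with sheaves in place of functions, in the manner of Tamarkin \cite{Ta}. The solution of the obstacle problem becomes an intersection of subobjects in an abelian category. The expectation that positive Lagrangians form such a category is due to Joyce \cite{Jo}, and its relation to imaginary special Lagrangians is explained in \cite{KaS}. For the view of an isotopy class as a space of non-archimedean norms, and for the use of modular lattices, we are indebted to the program of Haiden, Katzarkov, Kontsevich and Pandit; see \cite{HKKP}.

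Section~\ref{sec:back} realizes $Y$ inside the cosphere bundle of a three-manifold and recalls the sheaf theory we need. Section~\ref{sec:obs} solves the obstacle problem by Perron's method. Section~\ref{sec:reg} shows that the solution is a holomorphic curve away from the obstacle. This uses the regularity of harmonic maps to buildings \cite{GS} and the spectral curves of such maps; compare \cite{KNPS}. Section~\ref{sec:lattice} constructs $\bO$ and its geodesics. Section~\ref{sec:proofs} proves the three theorems.

\section{Background}\label{sec:back}
This section fixes coordinates in which the imaginary special Lagrangian equation is the Laplace equation. It then collects standard facts about microsupports.

\subsection{The contactization}
Scale $\Omega$ so that $\beta^2=\omega^2$. The word \emph{holomorphic} will refer to the complex structure with K\"ahler form $\imag\Omega$. Imaginary special Lagrangians are then holomorphic curves. By \cite{Hi,LeB},
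\[
X=\Big\{xx'=\prod_{j=0}^m(w-a_j)\Big\}\subset\C^3,\qquad \omega+i\beta=dw\wedge\frac{dx}x .
\]
Our assumptions mean that the $a_j$ can be taken real and distinct. The coordinates $x$ and $\xi_j=(w-a_j)/x$ give a cover of $X$ by $m+1$ copies of $\C^2$.

Glue copies $M_j$ of $\C\times\R$, with coordinates $(x,t_j)$, along $\{x\neq0\}$ by
\[
t_i+a_i\log|x|=t_j+a_j\log|x| .
\]
Since the $a_j$ are distinct, the result $M$ is a Hausdorff manifold. The \emph{axes} $\{x=0\}\subset M_j$ are disjoint closed subsets of it. The translations $T_a$ in $t_j$ act on $M$, and so does $\C^*$, by $(x,t_j)\mapsto(\zeta x,t_j-a_j\log|\zeta|)$.

Let $\tau$ denote the value of a covector on $\partial_t$.The covectors $dt_j-\real(\xi_jdx)$ identify $Y$ with the open subset $\{\tau>0\}$ of the cosphere bundle $S^*M$. Let $\pi:Y\to M$ be the projection. When working in one chart we drop the index $j$ and write $x=x_1+ix_2$, $\xi=p_1-ip_2$ and $d^2x=dx_1\wedge dx_2$. Then
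\[
\alpha=dt-p_1dx_1-p_2dx_2,\qquad \beta=dp_1\wedge dx_2-dp_2\wedge dx_1 .
\]
On the $1$-jet of a function $u$ we have $\beta=\Delta u\,d^2x$. A Legendrian is \emph{positive} if $\beta$ does not vanish on it, and it is then oriented by $\beta$.

Let $H$ be the real part of a small polynomial of degree at most three on $\C^3$. Cut it off outside a compact subset of $Y$ that is large enough for the argument at hand. We call the time one map $g$ of the resulting contact flow a \emph{holomorphic move}. On that compact set it preserves $\beta$ and the complex structure.

\begin{lemma}\label{lem:moves}
Let $\Gamma\subset Y$ be a compact Legendrian and let $y\notin\Gamma$. For almost every holomorphic move, $\pi(gy)\notin\pi(g\Gamma)$. Moreover, almost every holomorphic move makes a given positive or complex Legendrian plane transverse to the fibers of $\pi$ within $\ker\alpha$.
\end{lemma}
\begin{proof}
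Distinct points of a fiber of $\pi$ have distinct images in $X$, and at two distinct points the $1$-jets of $H$ are arbitrary. So the map $(H,y')\mapsto\pi(gy')-\pi(gy)$ is a submersion in $H$ at $H=0$, for every $y'\in\Gamma$ in the fiber of $y$. As $\dim\Gamma<3$, Sard's theorem gives the first claim. For the second, note that the differentials of the moves fixing a point fill a neighborhood of the identity in $SL_2(\C)$.
\end{proof}

\subsection{Sheaves}
We use the coefficient field $\kk=\mathbb F_2$ and the derived $\infty$-category of sheaves on $M$. We regard the microsupport $SS(G)$ as a subset of $S^*M$, and call $\pi(SS(G))$ the \emph{front}. Both $\kk_{\{t<u\}}$ and $\kk_{\{t\ge u\}}$ have microsupport the $1$-jet of $u$. Let $\cS$ be the category of bounded complexes with compact support and with $SS(G)\subset Y$. Let $\cC\subset\cS$ consist of the sheaves.

\subsubsection*{Propagation}
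Given a non-vanishing vector field $v$, call $G$ \emph{$v$-monotone} if all covectors in $SS(G)$ are non-negative on $v$. We use the following consequences of \cite[Propositions 3.5.3 and 5.2.3]{KS}. A complex is $v$-monotone if and only if its cohomology sheaves are. A sheaf is $v$-monotone if and only if its germs extend uniquely backward along flow lines; we say that they \emph{propagate}. Monotonicity passes to kernels and cokernels, and to subsheaves that are stable under propagation. In particular, $\cC$ is the heart of a t-structure on $\cS$.

Let $Q\in\cC$. Locally, germs of $Q$ propagate in an open cone of directions around $-\partial_t$. Hence the zero set of a local section $\sigma$ has the form $\{t<u_\sigma(x)\}$. Similarly, the image of a local morphism $\ell:Q\to\kk$ is $\kk_{\{t<v_\ell(x)\}}$. The functions $u_\sigma,v_\ell$ are Lipschitz wherever their graphs lie in the open set under consideration.

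The sheaf $Q^\vee=\sHom(Q,\kk)$ has stalks $Q^\vee_z=\varinjlim Q_{z'}^*$, where $z'$ approaches $z$ from below. So $Q\mapsto Q^\vee$ is exact and faithful. If the stalks of $Q$ are finite on a dense set, then $Q^{\vee\vee}=Q$. We regard $Q^\vee$ as an object of $\cC$ for the manifold obtained by changing the signs of $t$ and of the $a_j$.

\subsubsection*{Contact isotopies}
We allow time dependent contact Hamiltonians $H$ on $Y$ that are constant in space outside a compact set. By \cite{GKS}, $H$ defines an equivalence $\Phi_H$ that moves microsupports by the time one map and preserves $\mu hom$. Concatenation of Hamiltonians corresponds to composition, and $\Phi_a=T_a$. We often write $gG$ for $\Phi_HG$, where $g$ is the time one map.

For $H\le H'$ there are \emph{continuation morphisms} $\Phi_HG\to\Phi_{H'}G$. They are coherently compatible with composition and concatenation \cite{GKS,Ku}. Suppose $SS(G)\subset\{\tau\geq0\}$. Then continuation is invertible if $H=H'$ near the track of $SS(G)\cap Y$. If $H\ge0$ has compact support, the cone of $G\to\Phi_HG$ has compact support, and its microsupport lies in the support of $H$.

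\subsubsection*{Types}
Suppose that $SS(G)$ lies, near $y$, in a smooth Legendrian. Then microlocally $G\cong P\otimes m$, where $P$ is simple along the Legendrian and $m$ is a locally constant complex of vector spaces \cite[\S\S6.6, 7.5]{KS}. We call $m$ the \emph{type}. It depends on a choice of shift for $P$. On the $1$-jet of a function $u$ we choose
\begin{equation}\label{eq:norm}
P=\kk_{\{t<u\}}\ \text{ if }\Delta u>0,\qquad P=\kk_{\{t\ge u\}}\cong\kk_{\{t<u\}}[1]\ \text{ if }\Delta u<0 .
\end{equation}
This choice extends to all positive Legendrian germs, and it is preserved by contact isotopies through positive germs. Indeed, the shift is governed by the Maslov index relative to the fibers \cite[\S7.5]{KS}. When a positive plane crosses the Maslov cycle, one eigenvalue of the Hessian passes through infinity, so $\Delta u$ changes sign. The cusp $\kk_{\{-x_1^{3/2}\le t<x_1^{3/2}\}}$ shows that the shift then changes as in \eqref{eq:norm}. On the $1$-jet of a harmonic function we choose $P=\kk_{\{t<u\}}$.

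\section{An obstacle problem for sheaves}\label{sec:obs}
Section~\ref{ssec:perron} splits any sheaf in $\cC$ into a subharmonic part and a superharmonic part. Section~\ref{ssec:micro} shows that these two notions are microlocal, and hence invariant under holomorphic moves.

\subsection{Perron's method}\label{ssec:perron}
\begin{dfn}
Let $\phi$ range over smooth local functions of $x$, and let $z=(x,\phi(x))$. A sheaf $Q$ is \emph{superharmonic} if $\sHom(\kk_{\{t\ge\phi\}},Q)_z=0$ whenever $\Delta\phi(x)>0$. It is \emph{subharmonic} if $\sHom(Q,\kk_{\{t<\phi\}})_z=0$ whenever $\Delta\phi(x)<0$.
\end{dfn}
For $Q\in\cC$, the first condition says that all $u_\sigma$ are superharmonic, and the second that all $v_\ell$ are subharmonic. Duality exchanges the two. The first passes to subsheaves, the second to quotients, and both to extensions.

A \emph{bump} is a sheaf $\kk_{\{\psi\le t<\phi\}}$ in a chart. Here $\phi$ is smooth with $\Delta\phi>0$ on a disk, and $\psi\le\phi$ is Lipschitz and equals $\phi$ near the boundary of the disk. Bumps are subharmonic, and a quotient of a bump in $\cC$ is a bump. So, for $Q\in\cC$, the subsheaves that have a finite filtration by bumps form a directed family. Let $Q^-$ be its union. For $Q=\kk_{\{u\le t<v\}}$, this is Perron's solution of the double obstacle problem.

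\begin{lemma}\label{lem:perron}
The sheaf $Q^-$ belongs to $\cC$, it is subharmonic, and it has no non-zero morphism to a superharmonic sheaf. The quotient $Q/Q^-$ is superharmonic.
\end{lemma}
\begin{proof}
A non-zero morphism from a bump is a section over $\{t<\phi\}$ on whose support $\phi-t$ attains a positive maximum $\mu$. At the maximum we get a non-zero germ supported in $\{t\ge\phi-\mu\}$. Thus neither bumps nor $Q^-$ map non-trivially to a superharmonic sheaf.

Let $\sigma$ be a section of $Q$ near $z=(x_0,\phi(x_0))$ that lies in $Q^-$ on $\{t<\phi\}$, where $\Delta\phi>0$. Choose $\delta>0$ with $4\delta<\Delta\phi$ on a small closed box around $z$, and then choose $\eta>0$ small. By compactness, $\sigma$ lies in one member $S$ of the directed family on the part of the box where $t\le\phi-\eta$. So $\sigma$ defines a morphism to $Q/S$ from the bump on
\[
\{\phi-\eta\le t<\phi+\eta-\delta|x-x_0|^2\}.
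\]
Hence $\sigma_z\in Q^-$. This proves that $Q/Q^-$ is superharmonic.

Let $v_1,v_2$ generate the $\C^*$-action. For large $L$, the sheaf $Q$ is monotone for the fields $L\partial_t\pm v_i$. Their flows take bumps to bumps, so propagation preserves $Q^-$. This gives $SS(Q^-)\subset Y$ away from the axes.

Over a small disk $|x|<2r$ we have $Q=\bigoplus Q_j$, where $t_j$ is bounded on the support of $Q_j$. Fix $j$, and let $v=L\partial_{t_j}\pm\partial_{x_i}$. Take $L$ so large that $Q_j$ is $v$-monotone, and that $Q^-\cap Q_j$ is $v$-monotone over $|x|>r/2$. For small $s>0$, define $S\subset Q^-$ by keeping, in $Q^-\cap Q_j$ over $|x|<3r/2$, only those germs that remain in $Q^-$ after propagation for time $s$. This changes nothing over $|x|>r$. Locally, $Q/S$ embeds in the direct sum of $Q/Q^-$ and a translate of it. So $Q/S$ is superharmonic, whence $S=Q^-$. Therefore $Q^-\cap Q_j$ is $v$-monotone, and $Q^-\in\cC$.

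Finally, each function $v_\ell$ of $Q^-$ is continuous and is a supremum of subharmonic functions. So it is subharmonic.
\end{proof}

If the stalks of $Q$ are finite on a dense set, let $Q^+\subset Q$ be the annihilator of $(Q^\vee)^-$. By duality, $Q^+\in\cC$ is subharmonic and $Q/Q^+$ is superharmonic.

By Lemma~\ref{lem:perron}, the sheaves with $Q=Q^-$ and the superharmonic sheaves form a torsion pair in $\cC$. Tilting \cite{HRS} gives a new t-structure on $\cS$. Its heart $\cA$ is the abelian category of complexes $G$ in degrees $-1$ and $0$ such that $H^{-1}G$ is superharmonic and $H^0G=(H^0G)^-$. We write $H^j_\cA$ for its cohomology functors.

\subsection{A microlocal criterion}\label{ssec:micro}
Call $G\in\cS$ \emph{superharmonic} if $H^jG=0$ for $j<0$ and $H^0G$ is superharmonic. Call it \emph{subharmonic} if $H^jG=0$ for $j>0$ and $H^0G$ is subharmonic. A \emph{test sheaf} at $y\in Y$ is a sheaf $P$ as in \eqref{eq:norm} whose microsupport contains $y$.

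\begin{lemma}\label{lem:criterion}
If $G\in\cS$ is superharmonic, then $\mu hom(P,G)_y$ lies in degrees $\ge0$ for every test sheaf $P$ at every $y$. Conversely, $G$ is superharmonic if, at each $y$, this holds for all test sheaves whose Hessian belongs to some dense set. The same statements hold for subharmonic complexes and $\mu hom(G,P)_y$.
\end{lemma}
\begin{proof}
Let $y$ lie on the $1$-jet of $\phi$ and put $z=\pi(y)$. Then
\[
\mu hom(\kk_{\{t\ge\phi\}},G)_y=R\sHom(\kk_{\{t\ge\phi\}},G)_z,\qquad
\mu hom(G,\kk_{\{t<\phi\}})_y=R\sHom(G,\kk_{\{t<\phi\}})_z .
\]
The first formula is microlocalization along a hypersurface \cite[Theorem 4.3.2]{KS}. The second is the same formula applied to $R\sHom(G,\kk)$ and $\{t\le\phi\}$. Together with \eqref{eq:norm}, they give the direct statements.

For the converse, let $Q$ be the lowest non-zero cohomology sheaf. As $Q$ has compact support, a non-zero germ dies when it is propagated far enough. So the graph of some $u_\sigma$ is non-empty, and we can touch it from below by a smooth $\phi$. Touching persists when we subtract a positive quadratic form. Hence $\sHom(\kk_{\{t\ge\phi\}},Q)_z\ne0$ for an open set of Hessians, which forces $Q$ to have degree $\ge0$. If $H^0G$ were not superharmonic, the same perturbation would give an open set of Hessians with positive trace that violate the hypothesis. For the subharmonic case, use the highest cohomology sheaf and the functions $v_\ell$.
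\end{proof}

\begin{cor}\label{cor:inv}
Let $G\in\cS$.
\begin{enumerate}[(a)]
\item Holomorphic moves preserve subharmonicity and superharmonicity.
\item Suppose that $SS(G)$ lies in a positive Legendrian on an open set $U\subset Y$. If $G$ is subharmonic, its type on $U$ lies in degrees $\le0$. Conversely, if the type lies in these degrees, the sufficient condition of Lemma~\ref{lem:criterion} holds at points of $U$. The same is true for superharmonicity and degrees $\ge0$.
\item In the situation of (b), both properties are preserved by contact isotopies supported in $U$ that keep the Legendrian positive.
\end{enumerate}
\end{cor}
\begin{proof}
A holomorphic move preserves $\mu hom$ and the normalization \eqref{eq:norm}. It takes a test sheaf to a test sheaf unless the Hessian lies in an algebraic hypersurface. This proves (a). The same remark and Lemma~\ref{lem:moves} reduce (b) to the $1$-jet of a function. There, necessity follows by testing with $P$ itself. Sufficiency holds because both sheaves in \eqref{eq:norm} are subharmonic and superharmonic. Part (c) follows from (b).
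\end{proof}

\section{Regularity}\label{sec:reg}
Section~\ref{ssec:cycle} associates a Legendrian cycle to a complex whose microsupport consists of positive and holomorphic pieces. Section~\ref{ssec:structure} shows that solutions of the obstacle problem are of this kind and are unique. Section~\ref{ssec:vol} defines their volume and proves that it is non-negative. Throughout, $\Gamma\subset Y$ is a closed embedded positive Legendrian, possibly disconnected.

\subsection{Characteristic cycles}\label{ssec:cycle}
By a \emph{curve} we mean a closed subset $Z\subset Y\setminus\Gamma$, relatively compact in $Y$, that is locally a finite union of Legendrian lifts of possibly branched holomorphic disks.

\begin{dfn}
A complex $G\in\cS$ is \emph{regular} if $SS(G)\subset\Gamma\cup Z$ for a curve $Z$ of finite area, and the total dimension of its type is finite and integrable on $(\Gamma\setminus\overline Z)\cup Z_{\mathrm{reg}}$. It is \emph{smooth} if one can take $Z=\emptyset$.
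\end{dfn}
Cones of morphisms of regular complexes are regular. For regular $G$, let $CC(G)$ be the current of integration over $(\Gamma\setminus\overline Z)\cup Z_{\mathrm{reg}}$, weighted by the Euler characteristic of the type. Here $Z$ has the complex orientation. Let $\chi_G$ be the stalkwise Euler characteristic.

\begin{lemma}\label{lem:cycle}
Let $G$ be regular.
\begin{enumerate}[(a)]
\item The set $\overline Z\cap\Gamma$ has zero area.
\item The current $CC(G)$ is a null-homologous cycle, and $\pi_*CC(G)=\partial(\chi_G[M])$.
\item If $G$ is both subharmonic and superharmonic, then $G=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Give $Y$ the sum of the K\"ahler metric and $\alpha^2$. Then $Z$ is a minimal surface. Let $\rho$ be the squared distance to $\Gamma$. The tangent planes of $\Gamma$ are not complex, so $\Delta_Z\rho$ has a positive lower bound near $\Gamma$. Fix a small $\epsilon>0$. For $y\in Z$ near $\Gamma$, the function $\rho-\epsilon\operatorname{dist}(\cdot,y)^2$ is subharmonic on $Z\cap B_r(y)$, positive at $y$, and non-positive on $\Gamma$. So $Z\cap\partial B_r(y)$ contains a point where $\rho>\epsilon r^2$. By the monotonicity formula at that point, the area measure of $Z$ has positive lower density at every point of $\overline Z\cap\Gamma$. This measure is finite and does not charge $\Gamma$. Hence its density vanishes almost everywhere on $\Gamma$ \cite[\S3]{Si}.

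(b) Write $C=CC(G)$. By (a), $SS(G)$ is a smooth Legendrian outside a closed set of zero area. By Sard's theorem, almost every coordinate line in a chart meets the front in finitely many points, transversally, and on one sheet at a time. At each crossing, $\chi_G$ jumps by the signed multiplicity of $\pi_*C$. These jumps are integrable by the area formula. Thus $\pi_*C=\partial(\chi_G[M])$.

The same argument applies to $gG$ for any compactly supported contact isotopy $g$. So $\partial C$ vanishes on $g^*\pi^*\zeta$ for every $1$-form $\zeta$ on $M$. Differentiating in $g$, it also vanishes on $g^*\iota_{X_H}d\zeta$, where $X_H$ is the contact vector field of a function $H$ supported in a chart. The components of $X_H$ include $\dot x_i=-H_{p_i}$ and $\dot t=H-\sum p_iH_{p_i}$. Therefore
\[
\iota_{X_H}(dt\wedge dx_1)-\iota_{X_{p_2H}}(dx_2\wedge dx_1)\equiv2H\,dx_1\pmod\alpha .
\]
Since $C$ is Legendrian, $\partial C$ vanishes on multiples of $\alpha$. These multiples and the forms $g^*(H\,dx_1)$ span all compactly supported $1$-forms, so $\partial C=0$. As $\pi$ is a homotopy equivalence, $C$ is null-homologous.

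(c) Here $G$ is a sheaf. By Corollary~\ref{cor:inv}(b), its type on $\Gamma\setminus\overline Z$ lies in degree zero. Since $C(\beta)=0$, this type vanishes. Thus $C(\psi\beta)=0$ for all $\psi\in C_c^\infty(\C^*)$. Modulo exact forms and multiples of $\alpha$, we have $\psi\beta\equiv t\,\Delta\psi\,d^2x$. So, by (b), the function $x\mapsto\int\dim G_{(x,t)}\,dt$ is weakly harmonic on $\C^*$. It vanishes for large $|x|$, and hence almost everywhere. The set where a sheaf in $\cC$ has non-zero stalk is empty or has interior. Therefore $G=0$.
\end{proof}

We record a way to count the sheets of a subsheaf. Let $Q$ be a cohomology sheaf of a regular complex. Over an open set $U\subset\C^*$ of full measure, the front of the complex is locally a disjoint union of smooth graphs $t=u_i(x)$. Between these graphs, $Q$ is locally constant of finite rank. Let $\kappa_i$ be the dimension of the kernel of propagation across $u_i$. The function $n=\sum\kappa_i$ is integrable on $U$ by the area formula.

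If $S\subset Q$ belongs to $\cC$, then $\dim S+\sum\kappa_i1_{\{t<u_i\}}$ does not decrease under propagation. Hence
\begin{equation}\label{eq:count}
\dim S=\sum_{j=1}^{n}1_{\{t<w_j\}}-\sum_i\kappa_i1_{\{t<u_i\}},
\end{equation}
where $w_1\le\dots\le w_n$ are locally Lipschitz on $U$ and increase with $S$. Their graphs lie in the support of the complex.

\subsection{The structure of solutions}\label{ssec:structure}
\begin{lemma}\label{lem:building}
Let $V$ be a finite vector space, and let $S$ be a subsheaf of the constant sheaf $V$ on an open subset of $M$. Suppose $SS(S)\subset Y$, $S$ is subharmonic, and $V/S$ is superharmonic. Then $SS(S)$ is locally a finite union of Legendrian lifts of holomorphic disks, and the type of $S$ lies in degree zero.
\end{lemma}
\begin{proof}
A vector $\sigma\in V$ lies in $S$ on a set $\{t<u_\sigma\}$. Work near $(x_0,t_0)$. After replacing $V$ by $\{u_\sigma(x_0)\ge t_0\}/\{u_\sigma(x_0)>t_0\}$, all $u_\sigma$ with $\sigma\ne0$ are Lipschitz functions on a disk $D$ around $x_0$. They satisfy $u_{\sigma+\sigma'}\ge\min(u_\sigma,u_{\sigma'})$. So they define a Lipschitz map $u$ from $D$ to the space of $\R$-filtrations of $V$. By hypothesis, the $u_\sigma$ are superharmonic, and the functions $v_\ell=\max_{\ell(\sigma)=1}u_\sigma$ are subharmonic.

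Since $\kk$ is finite, the target is a tangent cone of a locally finite Euclidean building. Let $u'$ be the energy minimizing map with the same boundary values as $u$. By \cite[Theorems 2.4 and 6.4]{GS}, $u'$ is locally Lipschitz, and outside a closed set $\Sigma$ of Hausdorff dimension zero it maps locally into an apartment. That is, locally there is a basis $e_j$ such that the $u'_{e_j}$ are harmonic and $u'_\sigma=\min\{u'_{e_j}:e_j^*(\sigma)=1\}$. It follows that
\[
\max_\sigma(u'_\sigma-u_\sigma)=\max_j(u'_{e_j}-u_{e_j}),\qquad
\max_\sigma(u_\sigma-u'_\sigma)=\max_j(v_{e_j^*}-u'_{e_j}).
\]
Both functions are subharmonic off $\Sigma$. Being locally Lipschitz, they are subharmonic on $D$. They have zero boundary values, so $u=u'$.

Thus, locally off $\Sigma$, we have $S=\bigoplus\kk_{\{t<w_j\}}$ with $w_j$ harmonic. The polynomial $\prod_j(\xi-2\partial_xw_j)$ has bounded holomorphic coefficients, which extend across $\Sigma$. After shrinking $D$, its zero set is a finite union of branched disks. On each of them, the values $w_j$ differ from a fixed primitive of $\real(\xi\,dx)$ by finitely many constants, because removing $\Sigma$ does not disconnect the disk. We obtain a union $Z$ of Legendrian lifts that equals $SS(S)$ off $\Sigma$.

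In particular, $S$ is $\R$-constructible. So $SS(S)\setminus Z$ is subanalytic, and it lies over a discrete subset of $M$. By local constancy of the type, in each fiber of $\pi$ it is empty or has finite complement. The second alternative contradicts $SS(S)\subset Y$.
\end{proof}

\begin{prop}\label{prop:structure}
Let $E$ be smooth, and let $A\to E\to B$ be an exact triangle in $\cS$ with $A$ subharmonic and $B$ superharmonic.
\begin{enumerate}[(a)]
\item The complexes $A$ and $B$ are regular, and $CC(A)$ has positive multiplicities on $Z=SS(A)\setminus\Gamma$.
\item On $\Gamma\setminus\overline Z$, the type of $A$ vanishes in positive degrees. It maps to the type of $E$ injectively in degree zero and bijectively in negative degrees.
\item We have $H^0A=(H^0E)^-=(H^0E)^+$. So the triangle is the truncation triangle of the tilted t-structure.
\end{enumerate}
\end{prop}
\begin{proof}
The long exact sequence gives $H^jA=H^jE$ for $j<0$, and $H^0B=H^0E/H^0A$. By Corollary~\ref{cor:inv}(a), the same holds after any holomorphic move. Let $y\notin\Gamma$. By Lemma~\ref{lem:moves}, after a move $E$ is locally constant with finite stalks near $\pi(y)$. Lemma~\ref{lem:building} now shows that $Z$ is a curve with positive multiplicities.

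Apply \eqref{eq:count} to $H^0A\subset H^0E$. For almost every $x$, no point of $Z$ over $x$ projects to $\pi(\Gamma)$, because sheets with different slopes meet in a null set. Each such point is therefore counted, with its multiplicity, among the $w_j(x)$. So $\int_Zd^2x\le\int n\,d^2x<\infty$, with multiplicities. The same holds with $g^*d^2x$ in place of $d^2x$, for every holomorphic move $g$. By Lemma~\ref{lem:moves} and compactness, finitely many of these forms dominate the area form on complex lines. Hence $Z$ has finite area, counted with multiplicity.

Corollary~\ref{cor:inv}(b) and the long exact sequence of types give (b). This also completes the proof of (a).

By Lemma~\ref{lem:perron}, $(H^0E)^-\subset H^0A$. Part (a) applies to the truncation triangle too, so $H^0A/(H^0E)^-$ is regular. It is a quotient of a subharmonic sheaf and a subsheaf of a superharmonic one. By Lemma~\ref{lem:cycle}(c), it vanishes. Finally, $(H^0E)^+$ also defines a triangle as in the statement.
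\end{proof}

It follows that $H^j_\cA E$ is regular whenever $E$ is smooth.

\begin{cor}\label{cor:heart}
A smooth complex whose type lies in degrees $-1$ and $0$ belongs to $\cA$.
\end{cor}
\begin{proof}
Call the complex $E$. By Corollary~\ref{cor:inv}(b), $E[-1]$ is superharmonic and $E$ is subharmonic. Proposition~\ref{prop:structure}(c), with $B=0$, gives $H^0E=(H^0E)^-$.
\end{proof}

\subsection{Volume}\label{ssec:vol}
There is a function $e$ on $Y$ such that, in each chart, $(e+\frac12|\xi|^2)\,d^2x$ agrees modulo $\alpha$ with a closed $2$-form pulled back from that chart of $M$. Indeed, with $b=a_j-a_0$,
\[
\tfrac12(|\xi_0|^2-|\xi_j|^2)\,d^2x\equiv b\,dt_j\wedge d\arg x+\frac{b^2}{2|x|^2}\,d^2x .
\]
The right side equals $d\zeta_j$ for a $1$-form $\zeta_j$ on $\C^*\times\R$. Let $\chi_j$ equal $1$ near the $j$th axis and $0$ near the others. Then take $e\,d^2x\equiv-\frac12|\xi_0|^2d^2x+\sum_{j\geq1} d(\chi_j\zeta_j)$.

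For regular $G$, define
\[
\vol G=CC(G)(e\,d^2x).
\]
This is additive in exact triangles. A direct computation gives
\[
d\big(-\tfrac12|\xi|^2d^2x-\alpha\wedge(p_1dx_2-p_2dx_1)\big)=\alpha\wedge\beta .
\]
So, by Cartan's formula and a partition of unity, a Legendrian cycle $C_s$ moving with contact Hamiltonian $k$ satisfies
\begin{equation}\label{eq:var}
\frac{d}{ds}C_s(e\,d^2x)=C_s(k\beta).
\end{equation}
Taking $k=1$ and using Lemma~\ref{lem:cycle}(b), we get $\vol T_aG=\vol G$.

\begin{prop}\label{prop:vol}
Let $E$ be smooth, and let $G$ be a regular subobject of $H^0_\cA E$ in $\cA$. Then $\vol G\ge0$.
\end{prop}
\begin{proof}
For $S$ as in \eqref{eq:count}, put
\[
\deg S=\int_U\Big(\sum_je(x,w_j,dw_j)-\sum_i\kappa_ie(x,u_i,du_i)\Big)d^2x .
\]
Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. So the integrand depends only on the function $\dim S$, and it does so additively. Thus $\vol G=\deg H^0G-\deg H^{-1}G$. For a bump, integration by parts gives
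\[
\deg\kk_{\{\psi\le t<\phi\}}=\frac12\int|\nabla\psi|^2-|\nabla\phi|^2=\frac12\int|\nabla(\phi-\psi)|^2+\int(\phi-\psi)\Delta\phi\ge0 .
\]
The sheaf $H^0G$ is the union of an increasing sequence $S_l$ of finite extensions of bumps, and $\deg S_l\ge0$. The functions $w_j$ of $S_l$ increase to those of $H^0G$. Over a compact subset of $M$, the function $e$ is bounded above. It is also the sum of $-\frac12|\xi|^2$ and a function affine in $\xi$. So the $w_j$ are bounded in $H^1_{\mathrm{loc}}(U)$, and lower semicontinuity of the Dirichlet integral gives $\deg H^0G\ge0$.

Let $Q=H^{-1}E$. By Proposition~\ref{prop:structure}(c), $H^{-1}G$ is a subsheaf of $Q/Q^-=Q/Q^+$. Its dual is therefore a quotient of $(Q^\vee)^-$, and so is a union of finite extensions of bumps. The preceding argument applies to this dual, with $e(x,-t,-\xi)$ in place of $e$. Duality reverses the sign of the degree, so $\deg H^{-1}G\le0$.
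\end{proof}

\section{The lattice of a Hamiltonian isotopy class}\label{sec:lattice}
Section~\ref{ssec:quant} realizes the Legendrian lifts of points of $\OO$ as subobjects in $\cA$. They generate a modular lattice, on which volume is a valuation. Section~\ref{ssec:geod} derives distances and geodesics from this structure alone.

\subsection{Positive Legendrians as subobjects}\label{ssec:quant}
Let $\hO$ be the space of Legendrian lifts of points of $\OO$. Fix $\Gamma_*\in\hO$ and put $V=\int_{\Gamma_*}\beta$. By Sard's theorem, for $\Gamma,\Gamma'\in\hO$ the set of $a$ with $\Gamma\cap T_a\Gamma'\neq\emptyset$ has measure zero. If $\Gamma=\Gamma'$, this set is $\{0\}$.

\begin{lemma}\label{lem:quant}
There is a complex $F$ on $M$ with $SS(F)\subset\Gamma_*\cup\{\tau=0\}$ and with type $\kk$ along $\Gamma_*$.
\end{lemma}
\begin{proof}
The sphere $\Gamma_*$ carries a simple microlocal sheaf. By doubling \cite[Parts 10 and 11]{Gu}, \cite[\S4]{KL}, there is a compactly supported complex with microsupport $T_{-\epsilon}\Gamma_*\cup\Gamma_*$ and with type $\kk$ along $\Gamma_*$. Push the lower copy down, using non-positive Hamiltonians supported away from $\Gamma_*$. We obtain complexes $G_l$ with microsupport $T_{-l}\Gamma_*\cup\Gamma_*$, and morphisms $G_{l+1}\to G_l$ that are microlocal isomorphisms near $\Gamma_*$. The degrees of the $G_l$ are uniformly bounded, by \eqref{eq:norm}.

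Take $F=\varprojlim G_l$. The sets $T_{-l}\Gamma_*$ leave every compact subset of $Y$. So the claim follows from the microsupport estimate for products \cite[Exercise V.7]{KS}.
\end{proof}

Call a Hamiltonian $H$ \emph{admissible} if its flow keeps $\Gamma_*$ in $\hO$. Let $\Gamma_H$ be the final Legendrian, and let $F_H=\Phi_HF$. Suppose $H\le H'$ are admissible and $\Gamma_H\cap\Gamma_{H'}=\emptyset$. Cutting off $H'-H$ far from the tracks shows that the cone $F_{H'}/F_H$ of the continuation morphism lies in $\cS$. It is smooth, of type $\kk$ along $\Gamma_{H'}$ and $\kk[1]$ along $\Gamma_H$. By Corollary~\ref{cor:heart}, it lies in $\cA$.

So, for a large constant $R$, the object $F_H/F_{-R}$ is a subobject of $N_R=F_R/F_{-R}$ in $\cA$. For $R<R'$, the object $N_R$ is a subquotient of $N_{R'}$. Let $\mathcal L$ be the union of the lattices of subobjects of the $N_R$. It is a modular lattice, with sum $\vee$ and intersection $\wedge$. The translations act on it, and $S\le T_aS$ for $a\ge0$. Define the interleaving distance
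\[
\gamma(S,S')=\inf\{a\ge0:T_{-a}S\le S'\le T_aS\}.
\]
Each admissible $H$ defines $[H]\in\mathcal L$. Hamiltonians that agree near their track define the same element.

\begin{lemma}\label{lem:order}
Consider contact isotopies that keep the Legendrians in question in $\hO$, and transport the elements $[H]$ along them by concatenation.
\begin{enumerate}[(a)]
\item An element increases under a non-negative isotopy.
\item The relation $[H]\le[H']$ persists when both sides are moved by the same compactly supported isotopy.
\item Suppose $S',S''$ arise from $S=[H]$ by non-negative isotopies with disjoint supports. Then $S'\wedge S''=S$, and $S'\vee S''$ arises by applying both isotopies.
\item If $\Gamma_H=\Gamma_{H'}$, then $\gamma([H],[H'])=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because continuation morphisms compose.

The relation in (b) means that $F_H/F_{-R}\to F_R/F_{H'}$ vanishes. For large $R$, the isotopy fixes $F_{\pm R}$. It therefore carries this morphism to the corresponding one for the moved elements.

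For (c), let $S'''$ be the result of applying both isotopies. The morphism $S''/S\to S'''/S'$ is the continuation morphism of the first isotopy, applied to $S''/S$. The microsupport of $S''/S$ lies in the support of the second isotopy. So the morphism is invertible, which is the claim.

For (d), we have $[H]\le T_a[H']$ for large $a$. Given $\epsilon>0$, an isotopy supported away from $\Gamma_H$ translates $T_a\Gamma_H$ to $T_\epsilon\Gamma_H$. By (b), $[H]\le T_\epsilon[H']$. Now exchange $H$ and $H'$.
\end{proof}

Let $\bL$ be the Hausdorff completion, with respect to $\gamma$, of the sublattice generated by the $[H]$. The lattice operations are Lipschitz, so $\bL$ is again a modular lattice. By Lemma~\ref{lem:order}(d), each $\Gamma\in\hO$ defines an element $[\Gamma]\in\bL$.

\begin{prop}\label{prop:val}
There is an increasing function $\cV:\bL\to\R$ such that
\[
\cV(T_aS)=\cV(S)+aV,\qquad \cV(S\vee S')+\cV(S\wedge S')=\cV(S)+\cV(S').
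\]
Its differential on $\hO$ is $k\mapsto\int k\beta$.
\end{prop}
\begin{proof}
Consider first the sublattice generated by finitely many $[H]$ with pairwise disjoint Legendrians. Each of its elements has the form $S=\rho(\ker\kappa)$. Here $\kappa:N'\to N''$ and $\rho:N'\to N_R$ are morphisms between smooth objects of $\cA$. Indeed, this form is preserved by sums and by intersections.

Thus $S=\ker\kappa/\ker(\rho,\kappa)$ is regular. Moreover, $N_R/S$ embeds in the cokernel of $(\rho,\kappa)$, which is $H^0_\cA$ of a smooth complex. Put $\cV(S)=\vol S-RV$. By \eqref{eq:var}, this is independent of $R$, satisfies the translation formula, and has the stated differential. The modular identity follows from additivity of volume. If $S\le S'$, then $\vol(S'/S)\ge0$ by Proposition~\ref{prop:vol}.

Any finite collection of Legendrians becomes pairwise disjoint after arbitrarily small translations. So the elements just considered are dense. Also, any two of them lie in a common sublattice of the above kind after one is translated by a generic small $a>0$. Hence $\cV$ is increasing on all of them. By the translation formula it is Lipschitz for $\gamma$, and so it extends to $\bL$ with the same properties.
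\end{proof}

We identify $\OO$ with $\{\Gamma\in\hO:\cV([\Gamma])=0\}$. This agrees with the normalization $\int h\beta=0$ of tangent vectors.

\subsection{Distances and geodesics}\label{ssec:geod}
For $S,S'\in\bL$, put
\[
\nu_{S,S'}(c)=\cV(S'\vee T_cS)-\cV(T_cS)=\cV(S')-\cV(S'\wedge T_cS).
\]
For $\epsilon>0$, the difference
\[
\nu_{S,S'}(c)-\nu_{S,S'}(c+\epsilon)=\cV\big((T_{-c}S'\wedge T_\epsilon S)\vee S\big)-\cV(S)
\]
decreases in $c$, so $\nu_{S,S'}$ is convex. It vanishes for $c\ge\gamma(S,S')$, and it equals $\cV(S')-\cV(S)-cV$ for $c\le-\gamma(S,S')$. Hence there is a bounded decreasing function $\bh_{S,S'}$ on $(0,V)$, with integral $\cV(S')-\cV(S)$, such that
\[
\nu_{S,S'}(c)=\int_0^V(\bh_{S,S'}-c)_+,\qquad \int_0^r\bh_{S,S'}=\min_c\big(\nu_{S,S'}(c)+cr\big).
\]
Define $d_q(S,S')=\|\bh_{S,S'}\|_{L^q}$. This is symmetric, because $\bh_{S',S}(r)=-\bh_{S,S'}(V-r)$. Proposition~\ref{prop:val} gives
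\[
\nu_{S,S''}(c+c')\le\nu_{S,S'}(c)+\nu_{S',S''}(c').
\]
So $\bh_{S,S''}$ is majorized by $\bh_{S,S'}+\bh_{S',S''}$. The triangle inequality follows from the Hardy--Littlewood--P\'olya inequality.

Let $\bO$ be the quotient of $\{\cV=0\}\subset\bL$ by the relation $d_q=0$. This relation does not depend on $q$.

\begin{lemma}\label{lem:flat}
Let $\gamma(S_0,S_1)<C$. Let $\mathcal F$ be the lattice of increasing $1$-Lipschitz functions $\varphi(c)$ on $[-C,C]$. There is a unique continuous lattice homomorphism $\mathcal F\to\bL$, written $\varphi\mapsto S_\varphi$, that sends the constant $a$ to $T_aS_0$ and the function $c+b$ to $T_bS_1$. It commutes with translations, and
\[
\cV(S_\varphi)=\cV(S_0)+\int_0^V\varphi\circ\bh_{S_0,S_1}.
\]
\end{lemma}
\begin{proof}
Two chains in a modular lattice generate a distributive sublattice \cite[Chapter III]{Bi}. So, to define the homomorphism on lattice polynomials, it suffices to consider relations $\min(a,c+b)\le\max(a',c+b')$. Such a relation holds on $[-C,C]$ exactly when
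\[
a\le a',\quad\text{or}\quad b\le b',\quad\text{or}\quad a\le b'-C,\quad\text{or}\quad b+C\le a'.
\]
Each alternative implies the corresponding relation in $\bL$. The resulting map is increasing and commutes with translations, so it is Lipschitz. It therefore extends to the uniform closure, which is $\mathcal F$.

The formula holds for $\max(a,c+b)$ by the definition of $\bh$. It extends to minima of such functions by inclusion and exclusion, and then to $\mathcal F$ by continuity.
\end{proof}

The \emph{weak geodesic} from $S_0$ to $S_1$ is the path $S_s=S_\varphi$, where $\varphi(c)=sc$. Explicitly, $S_s$ is the limit of finite joins of the elements $T_{sc}(S_0\wedge T_{-c}S_1)$. This is the Legendre transform mentioned in the introduction.

\begin{prop}\label{prop:geod}
The function $\cV$ is affine along a weak geodesic, and
\[
d_q(S_s,S_{s'})=|s-s'|\,d_q(S_0,S_1).
\]
Subsegments of weak geodesics are weak geodesics. The distance $d_q$ between two weak geodesics is convex.
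\end{prop}
\begin{proof}
Lemma~\ref{lem:flat} shows that $\cV(S_s)$ is affine. Applied to $\max(s'c,sc+a)$, it gives $\bh_{S_s,S_{s'}}=(s'-s)\bh_{S_0,S_1}$ for $s\le s'$. Since $\varphi\mapsto S_\varphi$ is a homomorphism, subsegments are weak geodesics. For the same reason, the weak geodesic from $T_aS_0$ to $T_bS_1$ is $T_{(1-s)a+sb}S_s$.

A weak geodesic increases with its endpoints. Hence the weak geodesic from $S_0'\vee T_aS_0$ to $S_1'\vee T_bS_1$ dominates $S_s'\vee T_{(1-s)a+sb}S_s$. Applying $\cV$, we get
\[
\nu_{S_s,S_s'}\big((1-s)a+sb\big)\le(1-s)\,\nu_{S_0,S_0'}(a)+s\,\nu_{S_1,S_1'}(b).
\]
By majorization, $d_q(S_s,S'_s)\le(1-s)d_q(S_0,S_0')+s\,d_q(S_1,S_1')$. Apply this to subsegments.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
We first describe the intersection of two smooth elements of the lattice, which yields Theorem~\ref{thm:cyl}. We then compute $d_q$ infinitesimally and deduce Theorems~\ref{thm:geo} and~\ref{thm:smooth}.

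\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
Let $\Gamma_0,\Gamma_1$ be the lifts with $\cV=0$, and represent them by subobjects $S_0,S_1$. Take $c$ with $\Gamma_0\cap T_{-c}\Gamma_1=\emptyset$, and take $R$ large. Let $E$ be the fiber of $S_0\oplus T_{-c}S_1\to N_R$. It is smooth, with type $\kk$ along $\Gamma_0$ and $T_{-c}\Gamma_1$, type $\kk[1]$ along $T_{-R}\Gamma_*$, and type $\kk[-1]$ along $T_R\Gamma_*$. Its tilted truncation is the kernel
\[
A_c=S_0\wedge T_{-c}S_1.
\]
By Proposition~\ref{prop:structure},
\begin{equation}\label{eq:meet}
CC(A_c)=D_0^c+T_{-c}D_1^c+\widehat Z_c-T_{-R}\Gamma_* .
\end{equation}
Here $\widehat Z_c$ is a curve of finite area with positive multiplicities, and the sets $D_i^c\subset\Gamma_i$ are open. On $D_0^c$ and $T_{-c}D_1^c$, the morphism from $A_c$ to $S_0$, respectively $T_{-c}S_1$, is an isomorphism of types. Almost everywhere else on these two Legendrians, the type of $A_c$ vanishes. Increasing $R$ changes $A_c$ only by a complex with microsupport in translates of $\Gamma_*$. So $\widehat Z_c$ is a curve in the complement of $\Gamma_0\cup T_{-c}\Gamma_1$.

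For $c<c'$ we have $A_{c'}\le A_c\le S_0$ and $T_cA_c\le T_{c'}A_{c'}\le S_1$. An isomorphism of non-zero types cannot factor through zero. So, up to null sets, $D_0^c$ decreases and $D_1^c$ increases with $c$. For $c\ll0$ we have $A_c=S_0$, and for $c\gg0$ we have $A_c=T_{-c}S_1$. Hence there are bounded measurable functions $h_i$ such that, for almost every $c$ and up to null sets,
\[
D_0^c=\{h_0>c\},\qquad D_1^c=\{h_1<c\}.
\]

Let $Z_c$ be the projection of $\widehat Z_c$ to $X$. By Lemma~\ref{lem:cycle}(b), the current \eqref{eq:meet} is a cycle. This proves (a) and (b). The cycle is null-homologous, and integrating $\beta$ and $\imag\Omega$ over it proves (c). The identity $\int h_i\beta=0$ is contained in Lemma~\ref{lem:first} below.
\end{proof}

\begin{lemma}\label{lem:inf}
Let $\Gamma^s,\widetilde\Gamma^s$ be smooth paths in $\hO$ that start at the same point, with initial Hamiltonians $k,\tilde k$. Then
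\[
d_q([\Gamma^s],[\widetilde\Gamma^s])=|s|\,\|\tilde k-k\|_{L^q(\beta)}+o(s).
\]
\end{lemma}
\begin{proof}
Assume $s>0$. In a neighborhood modeled on the $1$-jet space of $\Gamma^0$, the two paths are the jets of $sk+O(s^2)$ and $s\tilde k+O(s^2)$. By Lemma~\ref{lem:order}(a), the distance $\gamma$ between jets of $C^2$-small functions is at most their uniform distance.

Approximate $\tilde k-k-c$ uniformly by $k_+-k_-$, where $k_\pm\ge0$ are smooth with disjoint supports. By Lemma~\ref{lem:order}(c), the join of the jets of $s(k+c)$ and $s(k+c+k_+-k_-)$ is the jet of $s(k+c+k_+)$. By Proposition~\ref{prop:val},
\[
s^{-1}\nu_{[\Gamma^s],[\widetilde\Gamma^s]}(sc)\longrightarrow\int(\tilde k-k-c)_+\,\beta .
\]
So the uniformly bounded functions $s^{-1}\bh_{[\Gamma^s],[\widetilde\Gamma^s]}$ converge to the decreasing rearrangement of $\tilde k-k$.
\end{proof}

\begin{lemma}\label{lem:first}
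Use the notation of the proof of Theorem~\ref{thm:cyl}. Let $\Gamma^s$ be a smooth path in $\hO$ with $\Gamma^0=\Gamma_1$ and initial Hamiltonian $k$. For almost every $c$,
\[
\frac d{ds}\Big|_{s=0}\nu_{S_0,[\Gamma^s]}(c)=\int_{\{h_1>c\}}k\beta .
\]
Moreover, $\bh_{S_0,S_1}$ is the decreasing rearrangement of both $h_0$ and $h_1$. In particular, $\int h_i\beta=0$, and the two definitions of $d_q$ agree on $\OO$.
\end{lemma}
\begin{proof}
We must show that $\cV(S_0\wedge T_{-c}[\Gamma^s])$ has derivative $\int_{D_1^c}k\beta$. Suppose first that $T_{-c}\Gamma_1$ is moved by a contact isotopy $g_s$ supported away from the closure of $\widehat Z_c$ and from the other Legendrians. By Corollary~\ref{cor:inv}(c) and Proposition~\ref{prop:structure}(c), $g_s$ carries the truncation triangle of $E$ to that of $g_sE$. So $S_0\wedge T_{-c}[\Gamma^s]=g_sA_c$, and the claim follows from \eqref{eq:var} and \eqref{eq:meet}.

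By Lemma~\ref{lem:cycle}(a), the Hamiltonians of such isotopies are dense in $L^1(\Gamma_1)$. By Proposition~\ref{prop:val}, $\cV(S_0\wedge\cdot)$ is $1$-Lipschitz for $d_1$. So Lemma~\ref{lem:inf} gives the general case.

Taking $k=1$ gives $\nu_{S_0,S_1}'(c)=-\int_{\{h_1>c\}}\beta$, which identifies $\bh_{S_0,S_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Part (a) follows from Lemma~\ref{lem:inf}. Parts (b) and (c) are Proposition~\ref{prop:geod}. It remains to show that $d_q(\Lambda_0,\Lambda_1)=0$ implies $\Lambda_0=\Lambda_1$.

Suppose then that $h_0=h_1=0$. For almost every $c>0$, Theorem~\ref{thm:cyl}(c) gives $\widehat Z_c=\emptyset$. Consequently $D_0^c=\emptyset$ and $D_1^c=\Gamma_1$. The quotient $T_{-c}S_1/A_c$ does not depend on $R$, so its microsupport is empty. Having compact support, it vanishes. Thus $S_1\le T_cS_0$ for all $c>0$.

If $\Gamma_1\neq\Gamma_0$, choose a point of $\Gamma_1\setminus\Gamma_0$ and apply a small non-negative isotopy supported near it. We obtain $S_1'$ with $\cV(S_1')>0$. By Lemma~\ref{lem:order}(b), $S_1'\le T_cS_0$ for all small $c>0$. Hence $\cV(S_1')\le0$, a contradiction.
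\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $(\Lambda_s)$ be a smooth geodesic. Let $\Psi:L\times[0,1]\to X$ be a horizontal lifting, with time independent Hamiltonian $h:L\to\R$ \cite[\S2.2]{SY2}. The geodesic equation says that $\Psi^*\omega=ds\wedge dh$ and that $\Psi^*\beta$ is pulled back from $L$. Lift $\Psi$ to $\widehat\Psi:L\times[0,1]\to Y$, with $\widehat\Psi^*\alpha=h\,ds$, so that it parameterizes the lifts $\Gamma_s$ with $\cV=0$.

\emph{Step 1: on a short time interval, $\Psi_s(z)=\Psi_{s'}(z')$ implies $z=z'$.} Write $\Lambda_s$ as the graph of $du_s$ in a Weinstein neighborhood, with $\dot u_s$ corresponding to $h$. The horizontal velocity is linear in $dh$. So $\ddot u_s$ is a quadratic form in $d\dot u_s$ with smooth coefficients, and $|d\ddot u_s|\le C|d\dot u_s|$. Thus, for nearby $s\ne s'$, the form $du_s-du_{s'}$ vanishes only at critical points of $h$. These points do not move.

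\emph{Step 2: such a short segment is a weak geodesic.} Rescale its time interval to $[0,1]$. For smooth $\varphi\in\mathcal F$, define $\Gamma_\varphi$ by
\[
z\longmapsto T_{\varphi(h)-h\varphi'(h)}\,\widehat\Psi\big(z,\varphi'(h)\big),\qquad h=h(z).
\]
This map is Legendrian, and it pulls $\beta$ back to the fixed area form on $L$. Its projection to $X$ is injective by Step 1. So $\Gamma_\varphi\in\hO$. A variation $\dot\varphi$ has Hamiltonian $\dot\varphi\circ h$. By Lemma~\ref{lem:order}(a), the map $\varphi\mapsto[\Gamma_\varphi]$ is increasing. It commutes with translations, so it extends continuously to $\mathcal F$.

Given smooth $\varphi_1,\varphi_2$, replace $\varphi_1$ by $\varphi_2+\rho(\varphi_1-\varphi_2)$. Here $\rho$ is uniformly close to the identity, vanishes near $0$, and satisfies $0\le\rho'\le1$. The positive and negative parts of $\varphi_1-\varphi_2$ then have disjoint supports. By Step 1, the corresponding isotopies have disjoint tracks. Lemma~\ref{lem:order}(c) shows that $\varphi\mapsto[\Gamma_\varphi]$ is a lattice homomorphism. By Lemma~\ref{lem:flat}, it equals $\varphi\mapsto S_\varphi$. Now take $\varphi(c)=sc$.

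\emph{Step 3: conclusion.} Return to the whole geodesic, and let $S_s$ be the weak geodesic with the same endpoints. By Step 2 and Proposition~\ref{prop:geod}, $d_2(S_s,[\Gamma_s])$ is locally convex. It vanishes at $s=0,1$, and hence identically. Uniqueness and minimality now follow from Theorem~\ref{thm:geo}. In particular, $\|h\|_{L^2}=\|h_1\|_{L^2}$.

We have $\nu_{S_0,S_s}(c)=\int(sh_1-c)_+\beta$. Differentiate at $s=1$ and use Lemma~\ref{lem:first}. This gives
\[
\int_{\{h_1>c\}}h\beta=\int_{\{h_1>c\}}h_1\beta
\]
for almost every $c$. Integrating in $c$, we get $\int hh_1\beta=\int h_1^2\beta$. Hence $h=h_1$ on $\Lambda_1$. By symmetry, $h=h_0$ on $\Lambda_0$.

Finally, for almost every $c$, the current $Z_c$ and the union of imaginary special Lagrangian cylinders $\Psi(h^{-1}(c)\times[0,1])$ have the same boundary. Their difference is a compactly supported holomorphic chain \cite{HS}. It vanishes because $X$ is affine.
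\end{proof}

\begin{thebibliography}{HKKP}
\bibitem[Bi]{Bi} G.~Birkhoff, \emph{Lattice theory}, 3rd ed., Amer. Math. Soc., 1967.
\bibitem[Ch]{Ch} X.~Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. 56 (2000).
\bibitem[Da]{Da} T.~Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. 285 (2015).
\bibitem[DR]{DR} T.~Darvas and Y.~Rubinstein, \emph{A minimum principle for Lagrangian graphs}, Comm. Anal. Geom. 27 (2019).
\bibitem[De]{De} M.~Dellatorre, \emph{The degenerate special Lagrangian equation on Riemannian manifolds}, arXiv:1709.00496.
\bibitem[Do]{Do} S.~Donaldson, \emph{Nahm's equations and free-boundary problems}, in The many facets of geometry, Oxford Univ. Press, 2010.
\bibitem[GS]{GS} M.~Gromov and R.~Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992).
\bibitem[Gu]{Gu} S.~Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque 440 (2023).
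\bibitem[GKS]{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012).
\bibitem[HKKP]{HKKP} F.~Haiden, L.~Katzarkov, M.~Kontsevich and P.~Pandit, \emph{Semistability, modular lattices, and iterated logarithms}, J. Differential Geom. 123 (2023).
\bibitem[HRS]{HRS} D.~Happel, I.~Reiten and S.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996).
\bibitem[HS]{HS} R.~Harvey and B.~Shiffman, \emph{A characterization of holomorphic chains}, Ann. of Math. 99 (1974).
\bibitem[Hi]{Hi} N.~Hitchin, \emph{Polygons and gravitons}, Math. Proc. Cambridge Philos. Soc. 85 (1979).
\bibitem[Jo]{Jo} D.~Joyce, \emph{Conjectures on Bridgeland stability for Fukaya categories of Calabi--Yau manifolds, special Lagrangians, and Lagrangian mean curvature flow}, EMS Surv. Math. Sci. 2 (2015).
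\bibitem[KaS]{KaS} A.~Kapota and J.~Solomon, \emph{Toward the abelian category of positive Lagrangians}, arXiv:2611.17282.
\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem[KNPS]{KNPS} L.~Katzarkov, A.~Noll, P.~Pandit and C.~Simpson, \emph{Harmonic maps to buildings and singular perturbation theory}, Comm. Math. Phys. 336 (2015).
\bibitem[Ku]{Ku} C.~Kuo, \emph{Wrapped sheaves}, Adv. Math. 415 (2023).
\bibitem[KL]{KL} C.~Kuo and W.~Li, \emph{Spherical adjunction and Serre functor from microlocalization}, arXiv:2210.06643.
\bibitem[LeB]{LeB} C.~LeBrun, \emph{Complete Ricci-flat K\"ahler metrics on $\C^n$ need not be flat}, Proc. Sympos. Pure Math. 52 (1991).
\bibitem[RWN]{RWN} J.~Ross and D.~Witt Nystr\"om, \emph{Harmonic discs of solutions to the complex homogeneous Monge--Amp\`ere equation}, Publ. Math. IH\'ES 122 (2015).
\bibitem[RS]{RS} Y.~Rubinstein and J.~Solomon, \emph{The degenerate special Lagrangian equation}, Adv. Math. 310 (2017).
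\bibitem[Si]{Si} L.~Simon, \emph{Lectures on geometric measure theory}, Australian National Univ., 1983.
\bibitem[So1]{So1} J.~Solomon, \emph{The Calabi homomorphism, Lagrangian paths and special Lagrangians}, Math. Ann. 357 (2013).
\bibitem[So2]{So2} J.~Solomon, \emph{Curvature of the space of positive Lagrangians}, Geom. Funct. Anal. 24 (2014).
\bibitem[SYa]{SYa} J.~Solomon and B.~Yavetz, \emph{Quantization of positive Lagrangians}, arXiv:2610.20177.
\bibitem[SY1]{SY1} J.~Solomon and A.~Yuval, \emph{Geodesics of positive Lagrangians in Milnor fibers}, arXiv:1501.00972.
\bibitem[SY2]{SY2} J.~Solomon and A.~Yuval, \emph{Geodesics of positive Lagrangians from special Lagrangians with boundary}, arXiv:2006.06058.
\bibitem[SY3]{SY3} J.~Solomon and A.~Yuval, \emph{Special Lagrangian webbing}, arXiv:2010.12293.
\bibitem[Ta]{Ta} D.~Tamarkin, \emph{Microlocal condition for non-displaceability}, in Algebraic and analytic microlocal analysis, Springer, 2018.
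\end{thebibliography}
\end{document}
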